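\documentclass[leqno,12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\bV{\mathbf{Var}}
\def\cP{\mathcal{P}}
\def\dint{\mathrm{d}}
\def\vol{\mathrm{vol}}
\def\tr{\mathrm{tr}}
\def\ev{\mathrm{ev}}

\begin{document}

\title{\bfseries Intrinsic volumes and Gaussian polytopes:\\ the variance in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The variance of the $\ell$th intrinsic volume of the convex hull of $n$ Gaussian points in $\RR^d$ is determined up to absolute constants, for all $n$, $d$ and $\ell$. It is determined up to a factor $1+o(1)$ whenever $n$, $d$ and $n+d-2\ell$ tend to infinity. This yields explicit, asymptotically sharp bounds for the limiting variances in fixed dimension, and a log-normal limit theorem for the volume in high dimensions.
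\end{abstract}

\section{Introduction and results}

Let $X_1,\ldots,X_n$ be independent standard Gaussian points in $\RR^d$. Their convex hull $K_n$ is called a \textit{Gaussian polytope}. We study its intrinsic volumes
$$
V_\ell(K_n)=\binom d\ell\frac{\kappa_d}{\kappa_\ell\kappa_{d-\ell}}\int\vol_\ell(K_n|L)\,\dint L\,.
$$
Here $\kappa_i$ is the volume of the unit ball in $\RR^i$, and the integral is the average volume of the projections of $K_n$ onto $\ell$-dimensional subspaces. We always assume that $1\le\ell\le d$ and $\ell<n$, since otherwise $V_\ell(K_n)$ is not random.

\medskip

The expectation is known for all parameters. If $\varphi$ and $\Phi$ are the standard normal density and distribution function, then
\begin{equation}\label{eq:mean}
\bE[V_\ell(K_n)]=\binom d\ell\frac{\kappa_d}{\kappa_{d-\ell}}\,(\ell+1)\binom n{\ell+1}\int_\RR\varphi(h)^{\ell+1}\Phi(h)^{n-\ell-1}\,\dint h\,.
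\end{equation}
For fixed $d$ this is asymptotic to $\binom d\ell\frac{\kappa_d}{\kappa_{d-\ell}}(2\log n)^{\ell/2}$, see \cite{Aff,KZ}.

Work on the variance has concentrated on fixed $d$ and $n\to\infty$. Hug and Reitzner \cite{HR} proved an upper bound, and B\'ar\'any and Vu \cite{BV} matched it for $\ell=d$. Calka and Yukich \cite{CY} showed, for a Poisson number of points, that the variance multiplied by $(\log n)^{\frac{d+3}2-\ell}$ has a finite limit. B\'ar\'any and Th\"ale \cite{BT} then proved that
\begin{equation}\label{eq:BT}
\bV[V_\ell(K_n)]\ge v_{d,\ell}\,(\log n)^{\ell-\frac{d+3}2}
\end{equation}
for some $v_{d,\ell}>0$ and all large $n$. Grote \cite{Grote} extended this to generalized Gamma distributions, and Pafis and Pandis \cite{PP} recently treated all rotationally invariant log-concave distributions with full support. In these lower bounds the dependence on $d$ and $\ell$ is unspecified. Non-asymptotic deviation inequalities for Gaussian images of convex bodies can be found in \cite{PPV}, but we know of no earlier variance estimate for $K_n$ that is sharp in all three parameters.

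We prove such an estimate. By \eqref{eq:mean} it suffices to consider the relative variance
$$
R:=\frac{\bV[V_\ell(K_n)]}{(\bE[V_\ell(K_n)])^2}\,.
$$
Put
$$
\alpha:=\frac{\ell^2}{nd}\,,\qquad r^2:=2\log\frac n\ell-\log\Big(1+\log\frac n\ell\Big)\,,\qquad
\Psi:=\max_{0\le\tau\le1}\frac{(1-\tau^2)^{\frac d2+1}}{1+d\tau^2}\,e^{\frac{r^2\tau}{1+\tau}}\,.
$$

\begin{theorem}\label{thm:order}
There are absolute constants $c,C\in(0,\infty)$ such that, for all $1\le\ell\le d$ and all $n>\ell$,
$$
c\,\frac{\alpha}{\sqrt{1-\alpha}}\,\Psi\le R\le C\,\frac{\alpha}{\sqrt{1-\alpha}}\,\Psi\,.
$$
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] For fixed $d$, the order of $\Psi$ is $n(\log n)^{-\frac{d+3}2}$. So Theorem \ref{thm:order} contains \eqref{eq:BT} and the matching upper bound.
\item[(ii)] One has $1\le\Psi\le e^{r^4/(2d)}$. Hence $R$ is of order $\ell^2/(nd)$ whenever $2\ell\le n\le\ell e^{\sqrt d}$.
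\item[(iii)] One also has $\alpha\Psi\le\alpha e^{r^2/2}=\frac\ell d(1+\log\frac n\ell)^{-1/2}$. Hence $V_\ell(K_n)/\bE[V_\ell(K_n)]\to1$ in $L^2$ along a sequence of parameters if and only if $\ell^2/(nd)\to0$.
\end{itemize}
\end{remark}

In high dimensions the constant can be identified. Let $Y$ be a random variable whose density is proportional to the integrand in \eqref{eq:mean}. Let $H_m$ be the monic Hermite polynomials for the weight $\varphi$, write $(x)_m:=x(x+1)\cdots(x+m-1)$, and put
$$
\Xi:=\sum_{m=0}^\infty\frac{(\bE[H_{2m}(Y)])^2}{4^m\,(m+1)!\,(\frac d2+1)_m}\,.
$$

\begin{theorem}\label{thm:exact}
For all $1\le\ell\le d$ and $n>\ell$ one has $R\ge\alpha\,\Xi/2$. Moreover,
$$
R=(1+o(1))\Big(\frac1{\sqrt{1-\alpha}}-1\Big)\,\Xi\qquad\text{as }\min\{n,d,n+d-2\ell\}\to\infty\,.
$$
If in addition $\log(n/\ell)=o(\sqrt d)$, then $\Xi\to1$.
\end{theorem}

Our first application makes \eqref{eq:BT} explicit, with a constant that is asymptotically optimal as $d\to\infty$, uniformly in $\ell$.

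\begin{corollary}\label{cor:const}
Put
$$
c^*_{d,\ell}:=\bigg(\binom d\ell\frac{\kappa_d}{\kappa_{d-\ell}}\frac{\Gamma(\ell+\frac12)}{\Gamma(\ell)}\bigg)^2\frac{2^{d+\ell}\,\Gamma(1+\frac d2)^2}{\pi\,d(d+1)\,\Gamma(\frac{d+1}2)}\,.
$$
There is a sequence $\varepsilon_d\to0$ such that, for fixed $1\le\ell\le d$ and $n\to\infty$, every limit point of $(\log n)^{\frac{d+3}2-\ell}\,\bV[V_\ell(K_n)]$ lies between $e^{-\frac1{4d}}c^*_{d,\ell}$ and $(1+\varepsilon_d)c^*_{d,\ell}$.
\end{corollary}

We do not find the exact limit for a given $d$. The second application is a limit theorem. It shows in particular that the volume is asymptotically log-normal if $n/d$ converges to a number larger than one.

\begin{corollary}\label{cor:clt}
Suppose that $d\to\infty$, $n-d\to\infty$ and $\log n=o(\sqrt d)$, and put $\sigma^2:=\frac12\log\frac n{n-d}$. Then
$$
\frac1\sigma\Big(\log\frac{V_d(K_n)}{\bE[V_d(K_n)]}+\frac{\sigma^2}2\Big)
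$$
converges in distribution to a standard Gaussian random variable.
\end{corollary}

We do not use the local constructions of \cite{BT,BV,PP}. Instead we regard $K_n$ as a Gaussian image of a regular simplex, as in \cite{BaVi,KZ}, and expand $V_\ell(K_n)$ by means of zonal polynomials. Notarnicola \cite{Not} used such expansions for Gaussian determinants and related the coefficients to intrinsic volumes of ellipsoids. Here the expansion reduces the problem to correlations between two normal cones of the simplex. Section \ref{sec:prep} carries out this reduction and estimates the correlations. The two theorems are proved in Sections \ref{sec:order} and \ref{sec:exact}, and the corollaries in Section \ref{sec:cor}.

\section{Preparations}\label{sec:prep}

\subsection{Notation}

We write $a\ll b$ or $a=O(b)$ if $|a|\le Cb$, and $a\approx b$ if $a\ll b\ll a$. Constants are absolute unless a dependence is indicated. We abbreviate
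$$
j:=\ell+1\,,\qquad p:=j/n\,,\qquad\nu:=n-\ell\,,\qquad\Delta:=n+d-2\ell\,.
$$
Since $\ell\Delta\le nd-\ell^2\le n\Delta$,
\begin{equation}\label{eq:Delta}
\alpha\Delta/\ell\le1-\alpha\le\Delta/d\,.
\end{equation}
Further, $\varphi_n$ is the standard Gaussian density on $\RR^n$ and $\bP_Y$ is the law of $Y$. The $k$th elementary symmetric function of the eigenvalues of a matrix $A$ is $e_k(A)$, and $Q^\ev$ is the even part of a function $Q$. For $|\tau|<1$, Mehler's kernel is
\begin{equation}\label{eq:Mehler}
\begin{split}
M_\tau(h,h')&:=\sum_{m\ge0}\frac{\tau^m}{m!}H_m(h)H_m(h')\\
&\phantom{:}=\frac1{\sqrt{1-\tau^2}}\exp\Big(\frac{\tau hh'}{1+\tau}-\frac{\tau^2(h-h')^2}{2(1-\tau^2)}\Big)\,.
\end{split}
\end{equation}
It is positive semidefinite for $\tau\ge0$. For $z,z'\in\RR^n$ we put $M_\tau(z,z'):=\prod_iM_\tau(z_i,z_i')$.

\subsection{A geometric construction}

Let $T\subset\RR^n$ be a polytope of dimension at least $\ell$. The letters $S,S'$ run through its $\ell$-faces. Let $P_S$ be the orthogonal projection onto the linear subspace parallel to $S$. The normal cone $N_S$ of $T$ at $S$ has dimension $\nu$. On it we define the measure
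$$
\mu_S(\dint z):=(2\pi)^{\ell/2}\,\frac{\vol_\ell(S)}{V_\ell(T)}\,\varphi_n(z)\,\dint z\,,
$$
where $\dint z$ is $\nu$-dimensional Lebesgue measure. Since $V_\ell(T)$ is the sum of the volumes of the $\ell$-faces weighted by their external angles, $\sum_S\mu_S$ is a probability measure.

For a symmetric $n\times n$ matrix $B$ of operator norm less than one, let $L_B$ be the density of $N(0,I+B)$ with respect to $N(0,I)$. For such $B$ and $y\in\RR^n$ put
$$
f(B):=\frac{V_\ell((I+B)^{1/2}T)}{V_\ell(T)}\,,\quad f_S(B):=\int L_B\,\dint\mu_S\,,\quad g_S(y):=\int\frac{\varphi_n(z-y)}{\varphi_n(z)}\,\mu_S(\dint z)\,.
$$
In the next lemma, \eqref{eq:mono} is the Gaussian monotonicity formula for stationary cones, cf.\ \cite{CM,Huisken}, and \eqref{eq:Schlafli} is a form of Schl\"afli's differential formula.

\begin{lemma}
One has
\begin{align}
\frac{\dint}{\dint t}\sum_Sg_S(ty)&=-t\sum_S\|P_Sy\|^2g_S(ty)\,,\label{eq:mono}\\
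f(B)&=\sum_Sf_S(B)\det(I+P_SB)\,,\label{eq:f}\\
\frac{\dint}{\dint t}f(tB)&=\frac12\sum_Sf_S(tB)\,\frac{\dint}{\dint t}\det(I+tP_SB)\,.\label{eq:Schlafli}
\end{align}
\end{lemma}
\begin{proof}
The facets of $N_S$ are the normal cones of the $(\ell+1)$-faces $S^+\supset S$. The outer unit normal of $N_S$ at such a facet is the inner unit normal of $S^+$ at $S$. For fixed $S^+$ these normals, weighted by $\vol_\ell(S)$, sum to zero. Thus the divergence theorem gives
\begin{equation}\label{eq:balance}
\sum_S\vol_\ell(S)\int_{N_S}\tr\big((I-P_S)DX(z)\big)\,\dint z=0
\end{equation}
for every smooth rapidly decreasing vector field $X$.

Differentiating $g_S(ty)$ multiplies its integrand by $\langle y,z-ty\rangle$. By \eqref{eq:balance} with $X(z)=\varphi_n(z-ty)y$, after summing over $S$ this factor may be replaced by $\langle P_Sy,z-ty\rangle=-t\|P_Sy\|^2$. This is \eqref{eq:mono}.

Put $\Sigma:=I+B$. The face $\Sigma^{1/2}S$ has volume $\vol_\ell(S)\det(I+P_SB)^{1/2}$ and normal cone $\Sigma^{-1/2}N_S$. By Jacobi's identity for complementary minors, $\Sigma^{-1/2}$ has Jacobian $(\det(I+P_SB)/\det\Sigma)^{1/2}$ on $N_S$. So the summand in \eqref{eq:f} is the volume of this face times its external angle, divided by $V_\ell(T)$. This proves \eqref{eq:f}.

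It also shows that \eqref{eq:Schlafli} is the statement that the variation of the external angles contributes nothing to the derivative of $V_\ell$. As $T$ may be replaced by a linear image, it suffices to verify this at $t=0$. There, \eqref{eq:balance} with $X(z)=\varphi_n(z)Bz$ yields
$$
\sum_S\frac{\dint}{\dint t}f_S(tB)=\frac12\sum_S\int\big(\langle z,Bz\rangle-\tr B\big)\,\mu_S(\dint z)=-\frac12\sum_Sf_S(0)\,\tr(P_SB)\,,
$$
and the claim follows by differentiating \eqref{eq:f}.
\end{proof}

The correlations that will control the variance are
$$
Q_k(\tau):=\sum_{S,S'}e_k(P_SP_{S'})\iint M_\tau(z,z')\,\mu_S(\dint z)\mu_{S'}(\dint z')\,,\qquad1\le k\le\ell\,.
$$
By the Cauchy--Schwarz inequality Mehler's series is dominated by $C_{n,\tau}e^{(\|z\|^2+\|z'\|^2)/4}$, so it can be integrated termwise. Since $e_k(P_SP_{S'})$ is the scalar product of the $k$th exterior powers of $P_S$ and $P_{S'}$, the function $Q_k$ is a power series with non-negative coefficients. We write $q_{m,k}$ for the coefficient of $\tau^{2m}$. Rescaling the cone $N_{S'}$ shows that
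\begin{equation}\label{eq:Qg}
Q_k(\tau)=(1-\tau^2)^{-\frac\ell2}\sum_{S,S'}e_k(P_SP_{S'})\int g_{S'}(tz)\,\mu_S(\dint z)\,,\qquad t=\frac\tau{\sqrt{1-\tau^2}}\,.
\end{equation}

From now on $T$ is the convex hull of the standard basis of $\RR^n$. Then $K_n=GT$, where $G$ is the $d\times n$ matrix with columns $X_1,\ldots,X_n$. We identify the $\ell$-faces with the $j$-element subsets of $\{1,\ldots,n\}$. The entries of $P_S$ are $\mathbf 1_{\{i=i'\}}-1/j$ for $i,i'\in S$, and zero otherwise. The matrix $P_SP_{S'}$ has eigenvalues in $[0,1]$ and rank at most $\min\{\ell,K\}$, where $K:=|S\cap S'|$. Hence
\begin{equation}\label{eq:ek}
0\le e_k(P_SP_{S'})\le\binom{\min\{\ell,K\}}k\,,\qquad e_1(P_SP_{S'})=\frac{\ell^2K+K(K-1)}{j^2}\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:muS}
\mu_S=\binom nj^{-1}\int\mu_{S,h}\,\bP_Y(\dint h)\,,
\end{equation}
where under $\mu_{S,h}$ the coordinates in $S$ equal $h$, and the others are independent standard Gaussian variables conditioned to be at most $h$. Finally, because the $N_S$ are cones, $\|z\|^2$ has the $\chi^2_\nu$ distribution under $\sum_S\mu_S$.

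\subsection{The effect of linear perturbations}

We use the following facts about the zonal polynomials $C_\lambda$, see \cite[Chapters XI--XIII]{FK}. Equip the polynomials on symmetric $n\times n$ matrices with the Fischer scalar product, whose reproducing kernel is $e^{\tr(AB)}$. This space is the orthogonal sum of subspaces $\cP_\lambda$, indexed by the partitions with at most $n$ parts. The elements of $\cP_\lambda$ are homogeneous of degree $|\lambda|$, its reproducing kernel is $Z_\lambda(A,B):=C_\lambda(AB)/|\lambda|!$, and for $A,B$ of norm less than one
\begin{equation}\label{eq:binom}
\det(I-AB)^{-x}=\sum_\lambda(x)_\lambda Z_\lambda(A,B)\,,\qquad(x)_\lambda:=\prod_i\Big(x-\frac{i-1}2\Big)_{\lambda_i}\,.
\end{equation}
For $m\ge0$ and $k\ge1$ let $[m,k]$ be the partition $(m+1,1,\ldots,1)$ with $k$ parts. Then $(\frac s2)_{[m,k]}=2^{-k}k!\binom sk(\frac s2+1)_m$, and $Z_{[m,k]}$ is $2^k/(k!\,m!\,(2m+k+1))$ times the monic Jack polynomial with parameter $2$. The evaluation formula and Pieri's rule for Jack polynomials \cite[Sections VI.6 and VI.10]{Mac} give
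\begin{gather}
Z_{[m,k]}(I,I)=\frac{4^k(\frac n2)_{[m,k]}}{(k-1)!\,k!\,m!\,(\frac12)_m(2m+k)(2m+k+1)}\,,\label{eq:eval}\\
(\tfrac12)_mZ_{(m)}(A,B)\,e_k(AB)=\sigma_{m,k}Z_{[m,k]}(A,B)+\sigma'_{m,k}Z_{[m-1,k+1]}(A,B)\,.\label{eq:Pieri}
\end{gather}
Here $\sigma_{m,k}=2^{-k}k!(\frac12)_m(2m+k+1)$ and $\sigma'_{m,k}>0$. Terms indexed by $[-1,k+1]$ are always omitted.

Put $a_m:=(\frac12)_m/m!\approx(m+1)^{-1/2}$. With sums over $m\ge0$ and $1\le k\le\ell$, define
\begin{align*}
U&:=\sum_{m,k}b_{m,k}\,q_{m,k}\,,\qquad\text{where}\quad b_{m,k}:=\frac{(\frac12)_m}{(2m+k+1)\binom dk(\frac d2+1)_m}\,,\\
U^\circ&:=\sum_{m,k}\frac{a_m}{2m+k+1}\cdot\frac{\binom\ell k^2(\frac\ell2)_m^2}{\binom dk\binom nk(\frac d2+1)_m(\frac n2)_m}\,,\\
R^\circ&:=\sum_{m,k}\frac{k\,a_m}{(2m+k)(2m+k+1)}\cdot\frac{\binom\ell k^2(\frac\ell2+1)_m^2}{\binom dk\binom nk(\frac d2+1)_m(\frac n2+1)_m}\,.
\end{align*}

\begin{lemma}\label{lem:expansion}
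One has $R\le U$ and $R^\circ\le R\le R^\circ+U-U^\circ$.
\end{lemma}
\begin{proof}
\textit{Step 1: an isometry.} For a square integrable function $F$ of $G$ that depends only on $G^\top G$, put $\widehat F(B):=\bE[F(G(I+B)^{1/2})]=\bE[F\,\mathbf L_B]$. Here $\mathbf L_B$ is the product of $L_B$ over the rows of $G$. A Gaussian integration gives $\bE[\mathbf L_A\mathbf L_B]=\det(I-AB)^{-d/2}$. By uniqueness of Laplace transforms, the span of the $\mathbf L_B$ is dense among such $F$. So $F\mapsto\widehat F$ is an isometry onto the Hilbert space with reproducing kernel $\det(I-AB)^{-d/2}$. By \eqref{eq:binom}, the Taylor series of $\widehat F$ has components $\widehat F_\lambda\in\cP_\lambda$ only for $\lambda$ with at most $d$ parts, and
\begin{equation}\label{eq:iso}
\bE[F^2]=\sum_\lambda\|\widehat F_\lambda\|^2\big/(\tfrac d2)_\lambda\,.
\end{equation}
By the formulas of Kubota and Tsirelson \cite[Section 2]{KZ}, the ratio $\bE[V_\ell(GT')]/V_\ell(T')$ is the same for all polytopes $T'$ of dimension at least $\ell$. Therefore $F=V_\ell(K_n)/\bE[V_\ell(K_n)]$ satisfies $\widehat F=f$.

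\textit{Step 2: the terms of \eqref{eq:f}.} Let $L_{B,m}$ and $f_{S,m}(B)$ be the Taylor terms of degree $m$ in $B$ of $L_B$ and $f_S(B)$. We have $\int M_\tau(z,z')L_B(z')\varphi_n(z')\,\dint z'=L_{\tau^2B}(z)$. So for $d=1$ the isometry maps the coefficient of $\tau^{2m}$ in $M_\tau(z,\cdot)$ to $L_{\cdot,m}(z)$. It follows that $L_{\cdot,m}(z)\in\cP_{(m)}$, and that the coefficient of $\tau^{2m}$ in $M_\tau(z,z')$ equals $\langle L_{\cdot,m}(z),L_{\cdot,m}(z')\rangle/(\frac12)_m$.

Consequently, $q_{m,k}$ is the squared norm of $(B,B')\mapsto\sum_Sf_{S,m}(B)e_k(P_SB')$ in the tensor product of the spaces with reproducing kernels $(\frac12)_mZ_{(m)}(A,B)$ and $e_k(AB)$. Restriction to the diagonal is a contraction into the space whose kernel is the product of these two \cite[Part I, \S8]{Aron}. By \eqref{eq:Pieri}, the polynomial
$$
u_{m,k}(B):=\sum_Sf_{S,m}(B)\,e_k(P_SB)
$$
is thus a sum of components $u^+_{m,k}\in\cP_{[m,k]}$ and $u^-_{m,k}\in\cP_{[m-1,k+1]}$, and
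\begin{equation}\label{eq:contr}
\|u^+_{m,k}\|^2/\sigma_{m,k}+\|u^-_{m,k}\|^2/\sigma'_{m,k}\le q_{m,k}\,.
\end{equation}
For $k=0$ and $m\ge1$ we put $u^-_{m,0}:=u_{m,0}\in\cP_{[m-1,1]}$. Note that $u_{m,k}=0$ for $k>\ell$.

\textit{Step 3: the use of Schl\"afli's formula.} By \eqref{eq:f}, the Taylor series of $f$ is $\sum_{m,k\ge0}u_{m,k}$. So apart from the constant $1$, its components are $f_{[m,k]}=u^+_{m,k}+u^-_{m+1,k-1}$. Comparing coefficients in \eqref{eq:Schlafli} gives $\sum_{m+k=i}(2m+k)u_{m,k}=0$ for every $i$. Hence $(2m+k)u^+_{m,k}+(2m+k+1)u^-_{m+1,k-1}=0$, and
\begin{equation}\label{eq:upm}
u^+_{m,k}=(2m+k+1)f_{[m,k]}\,,\qquad u^-_{m,k}=-(2m+k-1)f_{[m-1,k+1]}\,.
\end{equation}
In particular $f_{[m,k]}=0$ for $k>\ell$. Now \eqref{eq:iso} becomes
\begin{equation}\label{eq:R}
R=\sum_{m,k}\frac{\|f_{[m,k]}\|^2}{(\frac d2)_{[m,k]}}=\sum_{m,k}b_{m,k}\frac{\|u^+_{m,k}\|^2}{\sigma_{m,k}}\,,
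\end{equation}
and \eqref{eq:contr} gives $R\le U$.

\textit{Step 4: evaluation at the identity.} By scaling, $f_S(tI)=(1+t)^{-\ell/2}f_S(0)$. Therefore $u_{m,k}(I)=(-1)^m\binom\ell k(\frac\ell2)_m/m!$, and \eqref{eq:upm} yields, by induction on $m$,
$$
f_{[m,k]}(I)=(-1)^m\binom\ell k\frac{k\,(\frac\ell2+1)_m}{m!\,(2m+k)(2m+k+1)}\,.
$$
Every $u\in\cP_\lambda$ satisfies $\|u\|^2\ge u(I)^2/Z_\lambda(I,I)$. If the squared norms in \eqref{eq:R} are replaced by these lower bounds, then by \eqref{eq:eval} the sum becomes $R^\circ$. Thus $R\ge R^\circ$. Using \eqref{eq:contr} once more, we get
$$
R-R^\circ\le\sum_{m,k}b_{m,k}\bigg(q_{m,k}-\frac{u^+_{m,k}(I)^2}{\sigma_{m,k}Z_{[m,k]}(I,I)}-\frac{u^-_{m,k}(I)^2}{\sigma'_{m,k}Z_{[m-1,k+1]}(I,I)}\bigg)\,.
$$
By \eqref{eq:Pieri} and \eqref{eq:binom}, the two denominators add up to $\binom nk(\frac n2)_m/m!$. By the Cauchy--Schwarz inequality, the two fractions add up to at least $u_{m,k}(I)^2$ divided by this number. This gives $R-R^\circ\le U-U^\circ$.
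\end{proof}

The next bound is the first term of the Hoeffding decomposition.

\begin{lemma}\label{lem:Hoeffding}
One has $R\ge\alpha\,\Xi/2$.
\end{lemma}
\begin{proof}
Let $F=V_\ell(K_n)/\bE[V_\ell(K_n)]$. The spaces of centred functions of the individual $X_i$ are orthogonal, so $R\ge n\bV[\bE[F|X_1]]$. The function $\bE[F|X_1]$ depends only on $\|X_1\|$. Its transform is $t\mapsto f(tE)=\sum_m\gamma_mt^m$, say, where $E=\mathrm{diag}(1,0,\ldots,0)$. By \eqref{eq:iso} for matrices with one column, its variance is $\sum_{m\ge1}\gamma_m^2\,m!/(\frac d2)_m$. By \eqref{eq:Schlafli} and \eqref{eq:muS}, with the one-dimensional density $L_t$,
$$
\frac{\dint}{\dint t}f(tE)=\frac\ell{2n}\bE[L_t(Y)]=\frac\ell{2n}\sum_{m\ge0}\frac{\bE[H_{2m}(Y)]}{2^m\,m!}\,t^m\,.
$$
So $\gamma_{m+1}=\frac\ell{2n}\bE[H_{2m}(Y)]/(2^m(m+1)!)$, and the claim follows.
\end{proof}

To estimate $U$ we write it as an integral. Put
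$$
w_k(\tau):=\beta_d\int_\tau^1\Big(\frac\tau t\Big)^k(1-t^2)^{\frac{d-1}2}\,\frac{\dint t}t\,,\qquad\beta_d:=\frac{2\,\Gamma(1+\frac d2)}{\sqrt\pi\,\Gamma(\frac{d+1}2)}\approx\sqrt d\,.
$$
Fubini's theorem gives $\int_0^1\tau^{2m}w_k(\tau)\,\dint\tau=\binom dkb_{m,k}$. Let $\bar\omega(\tau):=\iint M_\tau\,\dint\bP_Y\dint\bP_Y$. Then
\begin{equation}\label{eq:int}
U=\sum_{k=1}^\ell\binom dk^{-1}\int_0^1w_k\,Q_k^\ev\,\dint\tau\,,\qquad\Xi=2\int_0^1w_1\,\bar\omega^\ev\,\dint\tau\,.
\end{equation}

\subsection{Some elementary estimates}

For $1\le s\le d$, replacing $Q_k$ in \eqref{eq:int} by $\binom sk(1-\tau^2)^{-s/2}$ leads to the series
$$
U_s:=\sum_{m\ge0}\sum_{k=1}^s\frac{a_m}{2m+k+1}\cdot\frac{\binom sk(\frac s2)_m}{\binom dk(\frac d2+1)_m}\,.
$$
We also put $\Lambda(\beta):=\sum_{m\ge0,k\ge1}a_m\beta^{m+k}/(2m+k+1)$ for $0\le\beta<1$. The coefficient of $\beta^i$ is $O(i^{-1/2})$, so $\Lambda(\beta)\ll(1-\beta)^{-1/2}$ and $\Lambda'(\beta)\ll(1-\beta)^{-3/2}$.

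\begin{lemma}\label{lem:series}
\begin{itemize}
\item[(i)] One has $U_s\ll s/\sqrt{d(d-s+1)}$ and $R^\circ\gg\alpha/\sqrt{1-\alpha}$.
\item[(ii)] If $\beta=s/d$ is bounded away from zero and $d-s\to\infty$, then $U_s=\Lambda(\beta)+o((1-\beta)^{-1/2})$.
\item[(iii)] If $\alpha$ is bounded away from zero and $\Delta\to\infty$, then $U^\circ=\Lambda(\alpha)+o((1-\alpha)^{-1/2})$ and $R^\circ\sim(1-\alpha)^{-1/2}-1$.
\end{itemize}
\end{lemma}
\begin{proof}
In each of the series $U_s,U^\circ,R^\circ$ let $\theta_{m,k}$ be the second fraction, extended by zero to larger $k$. Put $\beta=s/d$ for $U_s$, and $\beta=\alpha$ for the other two. Then $\theta_{m,k}\le\beta^k$. We shall use that
\begin{equation}\label{eq:am}
\sum_{m\ge0}\frac{a_m}{\max\{N,m+1\}}\ll N^{-1/2}\,,\qquad N\ge1\,.
\end{equation}

(i) By \eqref{eq:am}, $U_s\ll\sum_{k\le d}\beta^kk^{-1/2}$, which gives the first bound. If $\Delta>\ell/2$, then $\alpha\le2/3$ by \eqref{eq:Delta}, and the first term $\alpha/2$ of $R^\circ$ gives the second bound. Otherwise let $N:=\lfloor\ell/(2\Delta)\rfloor$. For $m,k\le N$, the number $\theta_{m,k}$ in $R^\circ$ is a product of $m+k$ factors $\frac{(\ell+i)^2}{(d+i)(n+i)}$ with $i\ge-\ell/2$. Each is at least $e^{-2\Delta/\ell}$, so $\theta_{m,k}\ge e^{-2}$. Hence $R^\circ\gg\sqrt N\gg\sqrt{\ell/\Delta}$, and \eqref{eq:Delta} applies.

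(ii), (iii) Fix $x\ge1$ and put $N:=x/(1-\beta)$. By \eqref{eq:am}, the terms with $m+k>N$ contribute $O(x^{-1/2}(1-\beta)^{-1/2})$, also if $\theta_{m,k}$ is replaced by $\beta^{m+k}$. The assumptions and \eqref{eq:Delta} imply $N=o(d)$. For $m+k\le N$, the number $\theta_{m,k}$ in $U_s$ is a product of $m+k$ factors $\frac{s+i}{d+i}$ or $\frac{s+i}{d+i+2}$ with $|i|\le2N$. Each equals $\beta(1+O(x/d))$, with a constant depending on the lower bound for $\beta$. The same holds for the factors in $U^\circ$ and $R^\circ$, because $1-\ell/d$ and $1-\ell/n$ are at most $1-\alpha$. So $\theta_{m,k}\sim\beta^{m+k}$ uniformly for $m+k\le N$.

As $x$ is arbitrary, replacing all $\theta_{m,k}$ by $\beta^{m+k}$ causes an error $o((1-\beta)^{-1/2})$. For $R^\circ$ it remains to note that $\sum_{i\ge1}a_i\alpha^i=(1-\alpha)^{-1/2}-1$ and
\[
\sum_{m+k=i}\frac{k\,a_m}{(2m+k)(2m+k+1)}=\sum_{m=0}^{i-1}\Big(\frac{2(m+1)a_{m+1}}{i+m+1}-\frac{2m\,a_m}{i+m}\Big)=a_i\,.\qedhere
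\]
\end{proof}

Let $\varrho\ge0$ be the mode of $Y$, and write the density of $Y$ as a multiple of $e^{-V}$ with $V(\varrho)=0$. With $\psi:=\varphi/\Phi$ we have
\begin{equation}\label{eq:V}
V'(h)=n\big(ph-(1-p)\psi(h)\big)\,,\qquad V''(h)=n\big(p+(1-p)\psi(h)(h+\psi(h))\big)>0\,.
\end{equation}
The equation $V'(\varrho)=0$ shows that, as $p\to0$,
\begin{equation}\label{eq:rho}
\varrho\to\infty\,,\qquad\varphi(\varrho)\sim p\varrho\,,\qquad1-\Phi(\varrho+\xi/\varrho)\sim pe^{-\xi}\quad\text{locally uniformly in }\xi\,.
\end{equation}
Both $\varrho$ and $r$ are bounded when $p$ is bounded below. Hence $\varrho^2=r^2+O(1)$ for all parameters. For $0\le\tau<1$ define
$$
\omega(\tau):=M_\tau(\varrho,\varrho)\,,\qquad J(\tau):=\frac{\sqrt d\,(1-\tau^2)^{d/2}}{1+d\tau^2}\,e^{\frac{\varrho^2\tau}{1+\tau}}\,,
$$
and let $\tau_0\in[0,1)$ be the solution of $(d+2)\tau_0(1+\tau_0)=\varrho^2(1-\tau_0)$.

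\begin{lemma}\label{lem:J}
One has $w_1\omega\approx J$ and $\int_0^1J\,\dint\tau\approx\Psi$. The set of $\tau$ with $|\mathrm{artanh}\,\tau-\mathrm{artanh}\,\tau_0|>x/\sqrt d$ contributes $O(e^{-cx}\Psi)$ to this integral, for an absolute $c>0$.
\end{lemma}
\begin{proof}
We have $\int_\tau^1\tau t^{-2}\,\dint t=1-\tau$, and $\tau t^{-2}\le t\tau^{-2}$ for $t\ge\tau$. These give
$$
w_1(\tau)\ll\sqrt d\,(1-\tau^2)^{\frac{d+1}2}\min\{1,(d\tau^2)^{-1}\}\,.
$$
For the reverse inequality restrict the integral to $t-\tau\le\tau(1-\tau^2)/(6+6d\tau^2)$. There $t\le2\tau$ and $1-t^2\ge(1-\tau^2)(1-\frac1{2d})$. So $w_1\omega\approx J$ on $(0,1)$.

The substitution $\tau=\tanh u$ turns $J\,\dint\tau$ into $\sqrt d\,e^{-F(u)}(1+d\tanh^2u)^{-1}\dint u$, where
$$
F(u):=(d+2)\log\cosh u-\tfrac12\varrho^2(1-e^{-2u})\,.
$$
Also $\Psi\approx\max_{u\ge0}e^{-F(u)}(1+d\tanh^2u)^{-1}$. The function $F$ is convex and minimal at $u_0=\mathrm{artanh}\,\tau_0$. It satisfies $F''(u_0)=(d+2)(1+2\tau_0-\tau_0^2)\approx d$ and $|F'''|\le2F''$. Put $x=\sqrt d\,|u-u_0|$. Then $F(u)-F(u_0)\ll1$ for $x\le1$, and $F(u)-F(u_0)\gg x$ for $x\ge1$. Moreover, $1+d\tanh^2u$ and $1+d\tau_0^2$ differ by a factor of at most $2(1+x^2)$. So the integral and the maximum are both of order $e^{-F(u_0)}/(1+d\tau_0^2)$, and the tail estimate follows as well.
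\end{proof}

\subsection{Correlations for few points}

\begin{lemma}\label{lem:few}
One always has $U\le U_\ell$. For $M\ge2$ and $0<\varepsilon<1$ there are $c,\nu_0>0$, depending only on $M$ and $\varepsilon$, such that $n\le M\ell$ and $\nu\ge\nu_0$ imply
$$
U\le U_s+e^{-c\nu}U_\ell\,,\qquad\text{where}\quad s:=\lceil\ell-(1-\varepsilon)\ell\nu/n\rceil\,.
$$
\end{lemma}
\begin{proof}
Choose $(S,z)$ according to the measures $\mu_S$, and choose $S'$ uniformly and independently. Put $W_t:=g_{S'}(tz)/g_{S'}(0)$ and $g(t):=\bE[W_t]$. By \eqref{eq:Qg} and \eqref{eq:mono},
\begin{equation}\label{eq:W}
Q_k(\tau)=(1-\tau^2)^{-\frac\ell2}\,\bE[e_k(P_SP_{S'})W_t]\,,\qquad g'(t)=-t\,\bE[\|P_{S'}z\|^2W_t]\,.
\end{equation}
So $g$ decreases on $[0,\infty)$ from $g(0)=1$. Since $Q_k^\ev\le Q_k$ on $[0,1)$, \eqref{eq:ek} and \eqref{eq:int} give $U\le U_\ell$.

In the rest of the proof constants depend on $M$ and $\varepsilon$, and $\nu$ is large. We claim that the event
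$$
\mathcal G:=\{|S\cap S'|\le s\,,\ \|P_{S'}z\|^2\ge\ell-s\}
$$
fails with probability exponentially small in $\nu$. It occurs as soon as $|S'\setminus S|$ and $\|P_{S'}z\|^2$ are both at least $(1-\varepsilon/2)p\nu$. Let $h$ be as in \eqref{eq:muS} and put $\zeta_i:=h-z_i$. Then, with $\bar z$ the mean of the $z_i$,
$$
\|P_{S'}z\|^2=\sum_{i\in S'\setminus S}\zeta_i^2-\frac1j\Big(\sum_{i\in S'\setminus S}\zeta_i\Big)^2\,,\qquad
\sum_{i=1}^n(z_i-\bar z)^2=\sum_{i\notin S}\zeta_i^2-\frac1n\Big(\sum_{i\notin S}\zeta_i\Big)^2\,.
$$
The second quantity is $\chi^2_{\nu-1}$ distributed, since $N_S$ is the orthogonal sum of the line through $(1,\ldots,1)$ and a cone of dimension $\nu-1$.

Fix $\eta>0$. Each of the following statements fails with exponentially small probability. First, $\sum_i(z_i-\bar z)^2\ge(1-\eta)\nu$ and $jh^2\le\|z\|^2\le2\nu$, so that $h^2\le2M$. Second, the hypergeometric variable $|S'\setminus S|$ is within $\eta\nu$ of $p\nu$, by Hoeffding's inequality. Third, the sums of $\zeta_i$ and of $\zeta_i^2$ over the two index sets are within $\eta\nu$ of their conditional means given $S,S',h$. Here we use Bernstein's inequality: the summands are conditionally independent, identically distributed and uniformly subexponential for $h^2\le2M$. Since $p^2/j=p/n$ and $\nu\le Mj$, these statements imply
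$$
\|P_{S'}z\|^2=p\sum_i(z_i-\bar z)^2+O(\eta\nu)\ge p\nu-O(\eta\nu)\,.
$$
As $p\ge1/M$, a small $\eta$ proves the claim.

By Pr\'ekopa's theorem $g_{S'}$ is log-concave. The gradient of $\log g_{S'}$ at $0$ is the barycentre of $\mu_{S'}$, which has norm at most $\sqrt\nu$. Hence $W_t\le e^{t\sqrt\nu\|z\|}$, and $\bE[W_t^2]\le\bE[e^{t(\nu+\|z\|^2)}]\le e^{3t\nu}$ for $0\le t\le1/4$. By the Cauchy--Schwarz inequality there are $t_0,c_1>0$ such that $\bE[W_t\mathbf 1_{\mathcal G^c}]\le e^{-c_1\nu}$ for $0\le t\le t_0$. For these $t$, \eqref{eq:W} yields $g'(t)\le-t(\ell-s)(g(t)-e^{-c_1\nu})$, and therefore
$$
g(t)\le e^{-(\ell-s)t^2/2}+e^{-c_1\nu}\le(1-\tau^2)^{\frac{\ell-s}2}+e^{-c_1\nu}\,.
$$
For $t>t_0$ we have $g(t)\le g(t_0)$, which is exponentially small because $\ell-s\gg\nu$. In both cases \eqref{eq:ek} and \eqref{eq:W} give
$$
Q_k(\tau)\le\binom sk(1-\tau^2)^{-\frac s2}+e^{-c\nu}\binom\ell k(1-\tau^2)^{-\frac\ell2}\,.
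$$
Inserting this into \eqref{eq:int} finishes the proof.
\end{proof}

\subsection{Correlations for many points}

In this subsection $0\le\tau<1$. We use the abbreviations
$$
y:=\varrho^2(1-\tau)\,,\quad\delta:=y^{-1/2}e^{-y/8}\,,\quad v(h):=\frac{h^2-\varrho^2}2\,,\quad\mathcal I_x:=\{h:\varrho|h-\varrho|\le x\}\,,
$$
and $v_+:=\max\{v,0\}$. For small $p$, \eqref{eq:Mehler} and \eqref{eq:rho} give
\begin{equation}\label{eq:omega}
M_\tau(h,h)\le\omega(\tau)e^{v_+(h)}\,,\qquad p\le p\,\omega(\tau)\le y^{-1/2}e^{-y/4}\le\delta\,.
\end{equation}

\begin{lemma}\label{lem:height}
There are absolute constants $p_0,x_0>0$ such that, for $p\le p_0$ and $x\ge x_0$,
\begin{equation}\label{eq:tail}
\int_{\RR\setminus\mathcal I_x}e^{jv_+/2}\,\Phi^{-n/2}\,\dint\bP_Y\le e^{-jx/4}\,.
\end{equation}
Moreover, $\bar\omega\ll\omega$ for all parameters, and $\bar\omega\gg\omega$ if $p\le p_0$ and $y\ge1$.
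\end{lemma}
\begin{proof}
The density of $Y$ is proportional to $e^{-jv}\Phi^{n-j}$. By \eqref{eq:rho}, the integral of this function over $[\varrho,\varrho+1/\varrho]$ is at least $e^{-Cj}/\varrho$. Put $\xi:=\varrho|h-\varrho|$. We claim that $e^{-jv+jv_+/2}\Phi^{n/2-j}\le e^{-j\xi/2}$ for $\xi\ge4$.

For $h>\varrho$ this holds since $v\ge\xi$. For $h<\varrho$ we have $-v+v_+/2\le\xi$ and $\Phi^{n/2-j}\le\Phi^{n/4}=e^{-jF(\xi)}$, where $F(\xi):=-\frac1{4p}\log\Phi(\varrho-\xi/\varrho)$. The function $F$ is convex and positive, and tends to $e^\xi/4$ as $p\to0$. So for small $p$ we have $F(4)-F(0)\ge8$, and hence $F(\xi)\ge2\xi$ for $\xi\ge4$. This proves the claim. The integral in \eqref{eq:tail} is thus at most $2e^{Cj}\int_x^\infty e^{-j\xi/2}\,\dint\xi$, which suffices.

Next, $\bar\omega\le(\bE[M_\tau(Y,Y)^{1/2}])^2$. For $p\le p_0$ this is $O(\omega)$ by \eqref{eq:omega} and \eqref{eq:tail}. For $p>p_0$ it is at most $\omega\,(\bE[e^{Y^2/4}])^2\ll\omega$, because $jY^2$ is dominated by a $\chi^2_\nu$ variable and $\nu\le j/p_0$. Finally, for $p\le p_0$ and $y\ge1$, \eqref{eq:Mehler} gives $M_\tau\gg\omega$ on $\mathcal I_{x_0}^2$, and $\bP_Y(\mathcal I_{x_0})\gg1$ by \eqref{eq:tail}.
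\end{proof}

\begin{lemma}\label{lem:many}
Put $Q:=\sum_{k=1}^\ell\binom dk^{-1}Q_k$. For $0<\eta\le1$ there is $C_\eta>0$ such that, if $p$ is small enough in terms of $\eta$,
$$
Q(\tau)\le\alpha\big(\bar\omega(\tau)+\eta\,\omega(\tau)\big)\mathcal H(\tau)\,,\qquad\text{where}\quad\mathcal H(\tau):=(1+C_\eta\tau^2\delta)^\ell\,.
$$
Furthermore, $J(\tau)\mathcal H(\tau)\ll_\eta J(a\tau)$ for a number $a=1-O_\eta(\varrho^{-2})$ in $[\frac12,1]$ that does not depend on $\tau$.
\end{lemma}
\begin{proof}
\textit{Step 1: a pointwise bound.} For $h,h'\in\RR$ put $A:=M_\tau(h,h')$ and
$$
B:=\frac{\Phi\big(\frac{h'-\tau h}{\sqrt{1-\tau^2}}\big)\Phi\big(\frac{h-\tau h'}{\sqrt{1-\tau^2}}\big)}{\Phi(h)\Phi(h')}\,,\qquad
D:=\frac{\bP(N\le h,N'\le h')}{\Phi(h)\Phi(h')}\,,
$$
where $N,N'$ are standard Gaussian with correlation $\tau$. The $\tau$-derivative of the last numerator is the density of $(N,N')$ at $(h,h')$. Thus
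\begin{equation}\label{eq:D}
D=1+\psi(h)\psi(h')\int_0^\tau M_t(h,h')\,\dint t\,.
\end{equation}
With $K=|S\cap S'|$, independence of the coordinates gives
$$
\iint M_\tau\,\dint\mu_{S,h}\,\dint\mu_{S',h'}=A^KB^{j-K}D^{n-2j+K}\,.
$$
Multiply this by $\sum_k\binom dk^{-1}e_k(P_SP_{S'})$, average over $S$ and $S'$, and call the result $Q^{h,h'}$. This is a positive semidefinite kernel in $(h,h')$, and $Q=\iint Q^{h,h'}\dint\bP_Y\dint\bP_Y$ by \eqref{eq:muS}.

For $u\le h$ and $u'\le h'$ we have $M_\tau(h,h')M_\tau(u,u')\ge M_\tau(h,u')M_\tau(u,h')$. Integrating gives $\theta:=AD/B\ge1$. The hypergeometric variable $K$ satisfies $\bE\binom Ki\le\binom jip^i$ for all $i$. Expanding $\theta^{K-k}$ in powers of $\theta-1$, we get $\bE[\binom Kk\theta^K]\le\binom jk(p\theta)^k(1-p+p\theta)^{j-k}$. With $X:=pAD$ and $W:=(1-p)B+X$ this reads
$$
\bE\Big[\binom KkA^KB^{j-K}D^{n-2j+K}\Big]\le\binom jkX^kW^{j-k}D^{n-2j}\,.
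$$
Now use \eqref{eq:ek}, the bound $j\le2\ell$, and $\binom jk/\binom dk\le j/(d-k+1)\le jk/d$. This gives
\begin{equation}\label{eq:Qhh}
\begin{gathered}
Q^{h,h'}\le\alpha\,A\,\Sigma\,D^{n-2\ell-1}\,,\qquad\text{where}\\
\Sigma:=W^\ell+5\sum_{i=1}^\ell(i+1)X^iW^{\ell-i}\le(B+11X)^\ell\,.
\end{gathered}
\end{equation}
We fix $x\ge x_0$ and take $p$ small in terms of $x$. Let $Q_{\rm in}$ and $Q_{\rm out}$ be the integrals of $Q^{h,h'}$ over $\mathcal I_x^2$ and $(\RR\setminus\mathcal I_x)^2$. By positive semidefiniteness, $Q^{1/2}\le Q_{\rm in}^{1/2}+Q_{\rm out}^{1/2}$. The constant in $\mathcal H$ will be taken large in terms of $x$.

\textit{Step 2: the outer part.} For $h=h'$ we have $B\le\Phi^{-2}$ and $D\le\Phi^{-1}$. So \eqref{eq:omega} and \eqref{eq:Qhh} give $Q^{h,h}\le\alpha\omega(1+11\delta)^\ell e^{jv_+}\Phi^{-n}$. Using $Q^{h,h'}\le(Q^{h,h}Q^{h',h'})^{1/2}$ and \eqref{eq:tail}, we obtain
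$$
Q_{\rm out}\le\alpha\omega(1+11\delta)^\ell e^{-jx/2}\le\alpha\omega\mathcal H\,e^{-x/2}\,.
$$
In the last step we used that $(1+11\delta)^\ell\le\mathcal H$ for $\tau\ge1/2$, and that $1+11\delta\le e^{x/4}$ for $\tau\le1/2$.

\textit{Step 3: the inner part for $\tau\ge1/2$.} On $\mathcal I_x$ we have $A\ll_x\omega$, $\psi\ll_xp\varrho$ and $1-\Phi\ll_xp$. By \eqref{eq:D} and \eqref{eq:omega},
$$
0\le D-1\ll_xp\int_y^\infty u^{-1/2}e^{-u/4}\,\dint u\ll p\min\{1,\delta\}\,,\qquad B+11X\le1+O_x(\delta)\,.
$$
Thus $\Sigma D^{n-2\ell-1}\le(1+O_x(\delta))^\ell$, and $Q_{\rm in}\le\alpha\bar\omega\mathcal H$.

\textit{Step 4: the inner part for $\tau\le1/2$.} Put $\varepsilon:=e^{-\varrho^2/7}\le\delta$, and let $h,h'\in\mathcal I_x$. We have $pA\ll_xe^{-\varrho^2/6}$, and the two arguments in the numerator of $B$ are at least $\varrho/\sqrt3-O_x(1/\varrho)$. Differentiation in $\tau$ only produces factors polynomial in $\varrho$. Hence $pA$, $B-1$, $(D-1)/p$ and their first two $\tau$-derivatives are uniformly $o(\varepsilon)$ as $p\to0$. The same then holds for $X$ and $W-1$.

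Consequently the function $F(\tau):=j\log W+(n-2j)\log D$ satisfies $|F''|\le\varepsilon\ell$, and $\Sigma D^{n-2\ell-1}\le(1+\varepsilon)e^F$. At $\tau=0$ the functions $A,B,D$ equal one. Their derivatives there are $hh'$, $-h\psi(h')-h'\psi(h)$ and $\psi(h)\psi(h')$. By \eqref{eq:V},
$$
F(0)=0\,,\qquad F'(0)=V'(h)V'(h')/n\,.
$$
On $\mathcal I_x$ we have $V''\ll_xnp\varrho^2$, so $V''\le\varepsilon n$ and $(V')^2\le2\varepsilon nV$. Taylor's formula now yields $F(\tau)\le\varepsilon(V(h)+V(h'))+\varepsilon\ell\tau^2$. Convexity gives $V(\varrho+(1-\varepsilon)u)\le(1-\varepsilon)V(\varrho+u)$, whence $\bE[e^{\varepsilon V(Y)}]\le(1-\varepsilon)^{-1}$. Since $V\ge0$ and $A\ll_x\omega$, we conclude that
$$
Q_{\rm in}\le\alpha e^{\varepsilon\ell\tau^2}\big(\bar\omega+O_x(\varepsilon)\omega\big)\le\alpha\big(\bar\omega+O_x(\varepsilon)\omega\big)\mathcal H\,.
$$
As $\bar\omega\ll\omega$, the first assertion follows by taking first $x$ large and then $p$ small.

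\textit{Step 5: the factor $\mathcal H$.} Both $\delta$ and $\delta^2$ are $O(1/y)$, and $1-\tau^2\le2y/\varrho^2$. Therefore
$$
(1-\tau^2)(1+C_\eta\tau^2\delta)^2\le1-a^2\tau^2\qquad\text{with}\quad a^2=1-C'_\eta\varrho^{-2}\,.
$$
Since $\ell\le d$, this gives $(1-\tau^2)^{d/2}\mathcal H(\tau)\le(1-a^2\tau^2)^{d/2}$. Replacing $\tau$ by $a\tau$ lowers the exponent $\varrho^2\tau/(1+\tau)$ by at most $C'_\eta$, and it lowers $1+d\tau^2$. This proves the second assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

Let $M$ be a sufficiently large absolute constant. Suppose first that $n\ge M\ell$, so that $1-\alpha\approx1$. We use $w_k\le w_1$ in \eqref{eq:int}, together with Lemmas \ref{lem:expansion}, \ref{lem:J}, \ref{lem:height} and Lemma \ref{lem:many} for $\eta=1$. This gives
$$
R\le U\le\int_0^1w_1Q\,\dint\tau\ll\alpha\int_0^1J\mathcal H\,\dint\tau\ll\alpha\int_0^1J(a\tau)\,\dint\tau\ll\alpha\Psi\,.
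$$
For the lower bound put $b:=1-\varrho^{-2}$ and note that $J(b\tau)\ge e^{-1}J(\tau)$. Since $\bar\omega\ge0$ on $(-1,1)$, \eqref{eq:int} and Lemmas \ref{lem:J} and \ref{lem:height} give
\begin{equation}\label{eq:Xi}
\Xi\ge\int_0^bw_1\bar\omega\,\dint\tau\gg\int_0^bJ\,\dint\tau\gg\Psi\,.
\end{equation}
Hence $R\gg\alpha\Psi$ by Lemma \ref{lem:Hoeffding}.

Now suppose that $n\le M\ell$. Then $\Psi\approx1$, and $R\ge R^\circ\gg\alpha/\sqrt{1-\alpha}$ by Lemmas \ref{lem:expansion} and \ref{lem:series}. Since $\Delta\le\nu(d-\ell+1)$, Lemma \ref{lem:series} also gives
\begin{equation}\label{eq:Ul}
U_\ell\ll\sqrt\nu\,\frac\ell{\sqrt{d\Delta}}\,.
\end{equation}
Apply Lemma \ref{lem:few} with $\varepsilon=1/2$. If $\nu<\nu_0$, we use $U\le U_\ell$. Otherwise we use $U\le U_s+e^{-c\nu}U_\ell$, where $d-s+1\gg\Delta$. In both cases, by \eqref{eq:Delta},
$$
R\le U\ll\frac\ell{\sqrt{d\Delta}}\le\frac\ell{d\sqrt{1-\alpha}}\le\frac{M\alpha}{\sqrt{1-\alpha}}\,.
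$$
This proves the theorem.\hfill$\Box$

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

The first assertion is Lemma \ref{lem:Hoeffding}. For the last one, note that $Y$ does not depend on $d$. By \eqref{eq:int} and Lemmas \ref{lem:J} and \ref{lem:height}, whose proofs do not use $d\ge\ell$, we have $\Xi\ll\Psi$ for every $d\ge1$. In dimension $d_0:=\lceil1+r^4\rceil$ this gives $\Xi\ll1$. Passing to $d\ge d_0$ multiplies every term of $\Xi$ with $m\ge1$ by at most $(d_0+2)/(d+2)$. So $\Xi=1+O(d_0/d)$, which tends to one if $d\to\infty$ and $\log(n/\ell)=o(\sqrt d)$.

It remains to prove the asymptotic formula. Passing to subsequences, it is enough to treat three cases.

\medskip
\noindent\textit{Case 1: $n/\ell\to\infty$.} Then $\alpha\to0$, and by \eqref{eq:Xi} it suffices to show that $R-\alpha\Xi/2=o(\alpha\Psi)$. The coefficient of $\tau^m$ in $Q_1$ is the sum of the numbers $(\sum_S(P_S)_{ii'}\int H\,\dint\mu_S)^2$ over all $i,i'$ and all normalized Hermite products $H$ of degree $m$. Keep only the terms with $i=i'$ and $H=H_m(z_i)/\sqrt{m!}$. By \eqref{eq:muS} their sum is $\frac{\ell^2}n(\bE[H_m(Y)])^2/m!$. Hence $Q-\alpha\bar\omega$ has non-negative coefficients. For fixed $\eta$, \eqref{eq:int} and Lemma \ref{lem:many} thus give
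$$
0\le R-\frac{\alpha\,\Xi}2\le\int_0^1w_1(Q-\alpha\bar\omega)\,\dint\tau\ll\eta\,\alpha\Psi+\alpha\int_0^1J(\mathcal H-1)\,\dint\tau\,.
$$
We show that the last integral is $o(\Psi)$.

Fix $x$. By Lemmas \ref{lem:J} and \ref{lem:many}, the $\tau$ with $|\mathrm{artanh}(a\tau)-\mathrm{artanh}\,\tau_0|>x/\sqrt d$ contribute $O_\eta(e^{-cx}\Psi)$. Put $y_0:=\varrho^2(1-\tau_0)=(d+2)\tau_0(1+\tau_0)$, and note that $y_0\ge\frac12\min\{d,\varrho^2\}\to\infty$. The remaining $\tau$ satisfy $y\ge y_0/2-O_\eta(1)$ and $d\tau^2\ll y_0+x^2$ for large $d$. For these $\tau$ we have $\ell\tau^2\delta\to0$, and so $\mathcal H\to1$, uniformly. Letting $x\to\infty$ and then $\eta\to0$ settles this case.

\medskip
\noindent\textit{Case 2: $n/\ell$ is bounded and $\ell/d\to0$.} We need $R\sim\alpha/2$, and we know that $R\ge\alpha/2$. The average of the $P_S$ is $\ell/(n-1)$ times the projection onto $(1,\ldots,1)^\perp$. Hence $b_{0,1}q_{0,1}=\ell^2/(2d(n-1))\sim\alpha/2$. Every other $b_{m,k}$ is $O(\ell^2/d^2)$ times its value in dimension $2\ell$. The $q_{m,k}$ do not depend on $d$, and $U\le U_\ell\ll1$ in dimension $2\ell$. So the other terms of $U$ add up to $O(\ell^2/d^2)=o(\alpha)$, and $R\le U\sim\alpha/2$.

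\medskip
\noindent\textit{Case 3: $\alpha$ is bounded away from zero.} Then $n/\ell$ is bounded and $\Xi\to1$. By Lemmas \ref{lem:expansion} and \ref{lem:series}(iii), it suffices to show that $U\le\Lambda(\alpha)+o((1-\alpha)^{-1/2})$. Note that $d(1-\alpha)\to\infty$ by \eqref{eq:Delta}. We may assume that $\nu$ is bounded or tends to infinity. Fix $0<\varepsilon\le1/4$.

If $\nu$ is bounded, put $s:=\ell$. Then $U\le U_s$ and $0\le s/d-\alpha\le\nu/d$. If $\nu\to\infty$, take $s$ from Lemma \ref{lem:few}. Then $U\le U_s+o((1-\alpha)^{-1/2})$ by \eqref{eq:Ul} and \eqref{eq:Delta}, and $0\le s/d-\alpha\le\varepsilon(1-\alpha)+1/d$. In either case, eventually $0\le s/d-\alpha\le2\varepsilon(1-\alpha)$, and in particular $d-s\to\infty$. Lemma \ref{lem:series}(ii) and the bound on $\Lambda'$ give
$$
U\le\Lambda(\alpha)+\big(O(\varepsilon)+o(1)\big)(1-\alpha)^{-1/2}\,.
$$
Since $\varepsilon$ is arbitrary, the theorem follows.\hfill$\Box$

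\section{Proof of Corollaries \ref{cor:const} and \ref{cor:clt}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:const}]
Fix $d$ and $\ell$, and let $n\to\infty$. By the two theorems and \eqref{eq:Xi}, the limit points of $2R/(\alpha\Xi)$ lie in $[1,1+\varepsilon_d]$ for a sequence $\varepsilon_d\to0$. It remains to evaluate $\Xi=\int_{-1}^1w_1(|\tau|)\bar\omega(\tau)\,\dint\tau$. In doing so, constants may depend on $d$.

For $\tau\le0$, the product $\sqrt{1-\tau^2}\,M_\tau(h,h')$ is at most $1$ if $h,h'\ge0$, and it is always at most $e^{\min\{h^2,h'^2\}/2}$. Also $\bE[e^{Y^2/2}\mathbf 1_{\{Y<0\}}]\le2^{-n}n^{O(1)}$. So negative $\tau$ contribute $O(1)$ to $\Xi$.

For $\tau>0$ substitute $\tau=1-y/\varrho^2$. By \eqref{eq:rho}, for fixed $y$,
$$
w_1(\tau)\,\omega(\tau)\sim\frac{\beta_d}{d+1}\,\frac{(2y)^{d/2}e^{-y/4}}{\sqrt{2\pi}\,p\,\varrho^{d+1}}\,.
$$
By Lemmas \ref{lem:J} and \ref{lem:height}, a multiple of the right-hand side dominates $w_1\bar\omega$. By \eqref{eq:rho} and \eqref{eq:tail}, $\varrho(Y-\varrho)$ converges in law to a variable $\xi$ such that $je^{-\xi}$ is Gamma distributed with shape $j$. If $\xi'$ is an independent copy, then
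$$
\frac{\bar\omega(\tau)}{\omega(\tau)}\to\Theta(y):=\bE\exp\Big(\frac{\xi+\xi'}2-\frac{(\xi-\xi')^2}{4y}\Big)\,,
$$
where \eqref{eq:omega} and \eqref{eq:tail} provide uniform integrability. Dominated convergence yields
$$
\varrho^{d+3}\,\frac{\alpha\,\Xi}2\to\frac{\beta_d}{2d(d+1)\sqrt{2\pi}}\int_0^\infty(2y)^{d/2}e^{-y/4}\,\frac{\ell^2}j\,\Theta(y)\,\dint y\,.
$$
We have $\frac{\ell^2}j\Theta(\infty)=\Gamma(\ell+\frac12)^2/\Gamma(\ell)^2$. After tilting by $e^{\xi/2}$, the variance of $\xi$ is $(\log\Gamma)''(\ell+\frac12)<1$. So Jensen's inequality gives $e^{-1/(2y)}\le\Theta(y)/\Theta(\infty)\le1$. The weight $(2y)^{d/2}e^{-y/4}$ has integral $4\cdot8^{d/2}\Gamma(1+\frac d2)$, and the mean of $1/y$ with respect to it is $1/(2d)$. By Jensen's inequality again, the mean of $\Theta(y)/\Theta(\infty)$ lies in $[e^{-1/(4d)},1]$. The corollary now follows from $\varrho^2\sim2\log n$ and the asymptotics of \eqref{eq:mean}.
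\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:clt}]
We use the factorization of Gaussian volumes employed in \cite{PPZ}. Let $G_0$ be the restriction of $G$ to $(1,\ldots,1)^\perp$, and let $L$ be its row space. Then $V_d(K_n)=\det(G_0G_0^\top)^{1/2}\vol_d(T|L)$, and the two factors are independent. Let $F_1$ and $F_2$ be these factors divided by their means. Then $F_1$ is distributed as a product of independent variables $\chi_i/\bE[\chi_i]$, $n-d\le i<n$.

The variable $\chi_i/\bE[\chi_i]$ has second moment $1+\frac1{2i}+O(i^{-2})$. Its logarithm has mean $-\frac1{4i}+O(i^{-2})$, variance $\frac1{2i}+O(i^{-2})$ and fourth central moment $O(i^{-2})$. Since $\sigma^2\ge d/(2n)$,
$$
\eta:=\sum_{i=n-d}^{n-1}i^{-2}\ll\frac d{n(n-d)}=o(\min\{1,\sigma^4\})\,.
$$
By Lyapunov's theorem, $(\log F_1+\sigma^2/2)/\sigma$ is asymptotically standard Gaussian. Also $\bE[F_1^2]=e^{\sigma^2+O(\eta)}$. On the other hand, Theorem \ref{thm:exact} gives
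$$
\bE[F_1^2]\,\bE[F_2^2]=1+R=e^{\sigma^2}+o(e^{\sigma^2}-1)\,.
$$
Hence $\bV[F_2]=o(\min\{1,\sigma^2\})$, and $\sigma^{-1}\log F_2\to0$ in probability.
\end{proof}

\end{document}
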